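\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=14.5cm,textheight=21cm,centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sm}{\setminus}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dA}{\diff A}
\newcommand{\dl}{\diff\ell}
\newcommand{\Pop}{{\mathbf P}}
\newcommand{\Qop}{{\mathbf Q}}
\newcommand{\Gop}{{\mathbf G}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Gaussian free field and Thomson's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedenmalm and Nieminen showed that the Hadamard operator of a growing family
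of planar domains turns white noise into a process of Gaussian free fields
with independent increments. We give a short proof which replaces Hadamard's
variational formula by the Cauchy--Schwarz inequality, in the form of
Thomson's principle. Nothing is differentiated with respect to the domain,
so the boundaries need not move smoothly. Hadamard's formula follows as a
corollary.
\end{abstract}

\maketitle

\section{Introduction}

The Gaussian free field ($\mathrm{GFF}_0$) on a planar domain $\Omega$ is the
centred Gaussian field whose covariance is the Dirichlet Green function.
Suppose that $\Omega$ is swept out by the boundaries of growing domains
$\Omega(t)$. Hedenmalm and Nieminen \cite[Theorem~5.1]{HN} proved that the
field can be assembled by extending a white noise harmonically inwards from
each boundary. The integral operator $\Qop_t$ which does this up to time $t$ is
their \emph{Hadamard operator}. The substance of the theorem is the energy
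identity
\[
   \int_{\Omega(t)}\abs{\Qop_t^*f}^2\,\dA=\norm{f}^2_{H^{-1}(\Omega(t))}.
\]
In \cite{HN} it is deduced from Hadamard's variational formula \cite{H} in
integrated form, to which it is equivalent. The analytic work thus lies in the
quoted formula: one has to differentiate the Green function with respect to
the domain, and then recover it from its derivative. For the differentiation,
see Garabedian and Schiffer \cite{GS} and, for the families of domains
considered in \cite{HN}, Schippers \cite{Sch}. For simply connected domains,
Viklund and Wang \cite{VW} obtain the formula from the Loewner--Kufarev
equation, and extend the construction to foliations by chord-arc curves. A
version on graphs is given in \cite{HMP}, and a related unitary transform of
gradient fields was studied earlier by Belishev \cite{Bel}.

Our aim is to prove the energy identity without differentiating in $t$. By
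Thomson's principle, its right-hand side is the least value of
$\int_{\Omega(t)}\abs{V}^2\,\dA$ over vector fields with $-\dv V=f$. These
fields obey no boundary condition. Hence the minimizer for one domain,
continued a little across the boundary, competes in all nearby domains as
well. On the boundary its length is $\abs{\Qop_1^*f}$, and this one comparison
yields both inequalities in the identity. We need no boundary velocity, no
change of variables between domains, and no estimate that is uniform in $t$.
Beyond calculus and Hilbert space basics, we use the boundary regularity of a
single Green function, which already underlies the definition of the Poisson
kernel, and the approximation of integrals by semicontinuous functions. The
proof covers all the families of \cite{HN}, of any connectivity, and removes
the assumption of smoothness in $t$.

The individual devices are old. For Thomson's principle, see \cite{PS}. Trying
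a minimizer at neighbouring parameter values is the idea of the envelope
theorem (cf.\ \cite{MS}), and our use of semicontinuous functions is modelled
on the proof of the fundamental theorem of calculus in
\cite[Theorem~7.21]{Ru}. Closest in method is the work of Bouchitt\'e,
Fragal\`a and Lucardesi \cite{BFL}, who combine primal and dual variational
principles to compute shape derivatives along bi-Lipschitz deformations.

Section~\ref{sec:Pre} states the standard facts that we use.
Section~\ref{sec:Had} introduces the Hadamard operator and proves the energy
identity. After fixing the probabilistic terminology in
Section~\ref{sec:Random}, we read off the theorem in Section~\ref{sec:GFF},
where we also recover Hadamard's formula and the unitarity of $\Qop_t$.

\section{Preliminaries}
\label{sec:Pre}

Let $D\subset\C$ be a bounded domain with $C^2$-smooth boundary and exterior
unit normal $\nu$. We write $\cl[D]$ for its closure, $\dA$ for area, $\dl$ for
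arc length, and $\ip{\cdot,\cdot}$ for the $L^2$ pairing. All functions are
real-valued.

\subsection{Green potentials}
Let $G_D$ be the Dirichlet Green function of $-\Delta$ in $D$, set equal to
zero when either argument lies outside $D$. It is a classical consequence of
Kellogg's theorem (see \cite[Chapter~II]{GM}) that, for $z\in D$, the gradient
$\nabla_wG_D(z,w)$ extends continuously to $w\in\cl[D]\sm\{z\}$ and is bounded
by $C_D/\abs{z-w}$. The Poisson kernel is
$P_D(z,\zeta):=-\partial_{\nu(\zeta)}G_D(z,\zeta)$ for $\zeta\in\partial D$; it
is zero for $z\notin D$. For $f\in C_0^\infty(\C)$, put
\[
   \Gop_Df(w):=\int_DG_D(z,w)f(z)\,\dA(z),\qquad
   \Pop_D^*f(\zeta):=\int_DP_D(z,\zeta)f(z)\,\dA(z).
\]
Then $\Gop_Df$ is in $C^1(\cl[D])$, vanishes on $\partial D$, and satisfies
\begin{equation}\label{eq:pot}
   -\Delta\Gop_Df=f\ \text{ in }D,\qquad
   \nabla\Gop_Df=-(\Pop_D^*f)\,\nu\ \text{ on }\partial D.
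\end{equation}

\subsection{The space $H^{-1}(D)$}
This is the dual of $H^1_0(D)$, normed by
\begin{equation}\label{eq:norm}
   \norm{f}_{H^{-1}(D)}:=\sup\bigl\{\ip{f,\phi}:\
   \phi\in C_0^\infty(D),\ \norm{\nabla\phi}_{L^2}\le1\bigr\}.
\end{equation}
It contains $C_0^\infty(D)$ as a dense subspace. Let $f\in C_0^\infty(\C)$, and
let $V$ be a vector field with $-\dv V=f$ in $D$ in the sense of distributions.
Then $\ip{f,\phi}=\int_DV\cdot\nabla\phi\,\dA$ in \eqref{eq:norm}, so the
Cauchy--Schwarz inequality gives \emph{Thomson's principle}:
\begin{equation}\label{eq:Thomson}
   \norm{f}_{H^{-1}(D)}^2\le\int_D\abs{V}^2\,\dA.
\end{equation}
Equality holds for $V=\nabla\Gop_Df$, because $\Gop_Df\in H_0^1(D)$. Both sides
then equal $\ip{f,\Gop_Df}$.

\subsection{Semicontinuous approximation}
For a Borel function $F\colon D\to[0,\infty)$, we have
\begin{equation}\label{eq:VC}
   \sup_{h<F}\int_Dh\,\dA=\int_DF\,\dA=\inf_{g>F}\int_Dg\,\dA.
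\end{equation}
Here $g$ and $h$ are integrable, $g$ is lower semicontinuous, $h$ is upper
semicontinuous, the inequalities hold at every point, and
$\inf\emptyset=\infty$. This is the Vitali--Carath\'eodory theorem
\cite[Theorem~2.25]{Ru}. (Add small constants to make the inequalities strict,
and truncate $F$ if its integral is infinite.)

\section{Thomson's principle and the Hadamard operator}
\label{sec:Had}

\subsection{Flows of domains}
\label{sec:flow}
By a \emph{flow} we mean a family of bounded planar domains $\Omega(t)$
($0<t\le1$), with $\Omega:=\Omega(1)$, which has the following properties.
\begin{enumerate}
\item[(a)] If $s<t$, then $\cl[\Omega(s)]\subset\Omega(t)$.
\item[(b)] Each boundary $\partial\Omega(t)$ is $C^2$-smooth.
\item[(c)] The \emph{skeleton} $\bigcap_t\Omega(t)$ has zero area, and every
other point of $\Omega$ lies on some $\partial\Omega(t)$.
\end{enumerate}
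The families in \cite{HN} are flows, since a continuously moving boundary must
pass through any point which goes from its exterior to its interior.

Put $\Omega(0):=\emptyset$. Define $\tau$ on $\cl[\Omega]$ by $\tau=t$ on
$\partial\Omega(t)$ and $\tau=0$ on the skeleton. For $t>0$ we have
$\{\tau<t\}=\Omega(t)$ and $\{\tau\le t\}=\cl[\Omega(t)]$, so $\tau$ is
continuous. By compactness,
\begin{equation}\label{eq:shell}
   \text{each neighbourhood of $\partial\Omega(t)$ contains
   $\{\abs{\tau-t}\le\delta\}$ for some $\delta>0$.}
\end{equation}
The level sets of $\tau$ have zero area, so $t\mapsto\int_{\Omega(t)}g\,\dA$ is
continuous on $[0,1]$ for $g\in L^1(\Omega)$. In the notation of
Section~\ref{sec:Pre}, we shorten the subscript $\Omega(t)$ to $t$.

\subsection{The energy identity}
Following \cite{HN}, we define the Hadamard operator and its adjoint by
\[
   \Qop_t\psi(z):=\int_{\Omega(t)}P_{\tau(\zeta)}(z,\zeta)\psi(\zeta)\,
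   \dA(\zeta),\qquad
   \Qop_t^*f(\zeta):=1_{\Omega(t)}(\zeta)\,\Pop^*_{\tau(\zeta)}f(\zeta),
\]
with the kernel taken to be zero for $\zeta$ in the skeleton. The kernel is a
Borel function. Indeed, for $z\ne w$ the function $G_t(z,w)$ is continuous in
$(z,w)$ and monotone in $t$, hence jointly Borel, and
$P_{\tau(\zeta)}(z,\zeta)$ is the upper limit of
$G_{\tau(\zeta)}(z,\zeta+e)/\abs{e}$ as $e\to0$ through rational points.

\begin{prop}\label{prop:energy}
For every flow, every $f\in C_0^\infty(\C)$ and $0<t\le1$,
\begin{equation}\label{eq:energy}
   \norm{\Qop_t^*f}_{L^2(\Omega)}=\norm{f}_{H^{-1}(\Omega(t))}.
\end{equation}
\end{prop}

For the proof, we continue the minimizer in \eqref{eq:Thomson} by letting its
flux run out along the normals. This step concerns one fixed domain.

\begin{lem}\label{le:ext}
Let $D$ be as in Section~\ref{sec:Pre} and $f\in C_0^\infty(\C)$. Then
$\nabla\Gop_Df$ extends from $D$ to a continuous vector field $V$ with
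$-\dv V=f$ on an open neighbourhood $U$ of $\cl[D]$.
\end{lem}

\begin{proof}
Let $U$ be the $\epsilon$-neighbourhood of $D$. For small $\epsilon$, the
collar $U\sm D$ has normal coordinates $\zeta+r\nu(\zeta)$, with
$\zeta\in\partial D$ and $0\le r<\epsilon$. In these coordinates
$\dA=J\,\diff r\,\dl$, where $J=1+r\kappa(\zeta)>0$ and $\kappa$ is the
curvature. On the collar, set
\[
   V:=-\frac{W}{J}\,\nu(\zeta),\qquad
   W(\zeta,r):=\Pop_D^*f(\zeta)+\int_0^r(fJ)(\zeta,r')\,\diff r'.
\]
By \eqref{eq:pot}, this extends $\nabla\Gop_Df$ continuously. For
$\phi\in C_0^\infty(U)$, Green's formula in $D$ and integration by parts in $r$
give, respectively,
\begin{align*}
   \int_DV\cdot\nabla\phi\,\dA
   &=\int_Df\phi\,\dA-\int_{\partial D}\phi\,\Pop_D^*f\,\dl,\\
   \int_{U\sm D}V\cdot\nabla\phi\,\dA
   =-\int_{\partial D}\int_0^\epsilon W\,\partial_r\phi\,\diff r\,\dl
   &=\int_{U\sm D}f\phi\,\dA+\int_{\partial D}\phi\,\Pop_D^*f\,\dl.
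\end{align*}
Adding the two lines proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Write $q:=\Qop_1^*f$ and $E(t):=\norm{f}^2_{H^{-1}(\Omega(t))}$, with
$E(0):=0$. A flow stopped at time $t$ is again a flow after rescaling time, so
it is enough to show that $E(1)=\int_\Omega q^2\,\dA$.

Let $V_t$ be the field which Lemma~\ref{le:ext} provides for $\Omega(t)$. For
$0<t<1$, \eqref{eq:pot} shows that $\abs{V_t}^2=q^2$ on $\partial\Omega(t)$. By
\eqref{eq:shell}, $V_t$ is defined on $\cl[\Omega(s)]$ for all $s$ near $t$, on
either side. We apply \eqref{eq:Thomson} to $V_t$ in $\Omega(s)$ and subtract
the equality which holds in $\Omega(t)$:
\begin{equation}\label{eq:key}
   E(s)-E(t)\le\int_{\Omega(s)}\abs{V_t}^2\,\dA
   -\int_{\Omega(t)}\abs{V_t}^2\,\dA\qquad\text{for $s$ near $t$.}
\end{equation}

The function $E$ is continuous on $[0,1]$. Indeed, by \eqref{eq:norm} it is
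nondecreasing, and it is left-continuous because each
$\phi\in C_0^\infty(\Omega(t))$ is supported in some $\Omega(s)$ with $s<t$. It
is right-continuous on $(0,1)$ by \eqref{eq:key}, and at $0$ because
$E(s)\le\int_{\Omega(s)}\abs{V_1}^2\,\dA$.

Now let $g>q^2$ be integrable and lower semicontinuous on $\Omega$, and let
$0<t<1$. The set where $\abs{V_t}^2<g$ is open and contains
$\partial\Omega(t)$. So \eqref{eq:shell} and \eqref{eq:key} give
\[
   E(s)-E(t)\le\int_{\Omega(s)\sm\Omega(t)}g\,\dA
   \qquad\text{for $s>t$ close to $t$.}
\]
In other words, the continuous function $R(t):=E(t)-\int_{\Omega(t)}g\,\dA$
satisfies $R(s)\le R(t)$ for $s>t$ close to $t$. It is therefore nonincreasing:
if $0<a<b\le1$, the last point of $[a,b]$ where $R\le R(a)$ can only be $b$.
Since $R(0)=0$, we get $E(1)\le\int_\Omega g\,\dA$.

Likewise, let $h<q^2$ be integrable and upper semicontinuous. Then
$h<\abs{V_t}^2$ near $\partial\Omega(t)$, and \eqref{eq:key} gives
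\[
   E(t)-E(s)\ge\int_{\Omega(t)\sm\Omega(s)}h\,\dA
   \qquad\text{for $s<t$ close to $t$.}
\]
The same reasoning with time reversed shows that
$E(t)-\int_{\Omega(t)}h\,\dA$ is nondecreasing, so that
$E(1)\ge\int_\Omega h\,\dA$. By \eqref{eq:VC}, $E(1)=\int_\Omega q^2\,\dA$.
\end{proof}

By density, $\Qop_1^*$ extends to an isometry $H^{-1}(\Omega)\to L^2(\Omega)$,
and $\Qop_t^*=1_{\Omega(t)}\Qop_1^*$ extends with it. Restriction of
distributions is a contraction of $H^{-1}(\Omega)$ onto $H^{-1}(\Omega(t))$, so
\eqref{eq:energy} persists for all $f\in H^{-1}(\Omega)$.

\section{The two random fields}
\label{sec:Random}

As in \cite{HN}, we regard random fields as Gaussian Hilbert spaces. A
\emph{white noise} $\Phi\in\mathrm{WN}(D)$ is a family of centred, jointly
Gaussian variables $\ip{\psi,\Phi}$ which depend linearly on $\psi\in L^2(D)$
and have variance $\norm{\psi}^2_{L^2(D)}$. A \emph{Gaussian free field}
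$\Psi\in\mathrm{GFF}_0(D)$ is such a family $\ip{f,\Psi}$ indexed by
$f\in H^{-1}(D)$, with variance $\norm{f}^2_{H^{-1}(D)}$. By polarization, its
covariance is $\ip{f_1,\Gop_Df_2}$. If $D\subset\Omega$, we extend $\Psi$ by
zero, that is, we let it act on $f\in H^{-1}(\Omega)$ through the restriction
of $f$ to $D$.

\section{The Gaussian free field via the energy identity}
\label{sec:GFF}

In this section, $\Omega(t)$ is any flow in the sense of
Section~\ref{sec:flow}.

\subsection{The Hedenmalm--Nieminen theorem}
For smoothly moving boundaries, the following is \cite[Theorem~5.1]{HN}.

\begin{thm}\label{thm:GFF}
Given $\Phi\in\mathrm{WN}(\Omega)$, put $\Psi_0:=0$ and define
$\Psi_t=\Qop_t\Phi$ for $0<t\le1$ by
\[
   \ip{f,\Psi_t}:=\ip{\Qop_t^*f,\Phi},\qquad f\in H^{-1}(\Omega).
\]
Each $\Psi_t$ belongs to $\mathrm{GFF}_0(\Omega(t))$. Whenever
$0=t_0<\dots<t_n=1$ and $f_1,\dots,f_n\in H^{-1}(\Omega)$, the $n$ increments
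$\ip{f_j,\Psi_{t_j}-\Psi_{t_{j-1}}}$ are independent.
\end{thm}

\begin{proof}
The variables $\ip{f,\Psi_t}$ are centred, jointly Gaussian and linear in $f$.
By \eqref{eq:energy}, their variance is $\norm{f}^2_{H^{-1}(\Omega(t))}$. In
particular, they depend only on the restriction of $f$ to $\Omega(t)$, and the
first claim follows. Next,
\[
   \ip{f_j,\Psi_{t_j}-\Psi_{t_{j-1}}}
   =\ip{1_{\Omega(t_j)\sm\Omega(t_{j-1})}\Qop_1^*f_j,\Phi}.
\]
The functions paired with $\Phi$ live on disjoint sets, so these jointly
Gaussian variables are orthogonal, and therefore independent.
\end{proof}

\subsection{Hadamard's formula and unitarity}
The proof of the theorem is complete. We close by showing that the analytic
results which precede it in \cite{HN} now come as consequences. First,
polarizing \eqref{eq:energy} gives
\begin{equation}\label{eq:pol}
   \ip{\Qop_s^*f_1,\Qop_t^*f_2}
   =\int_{\Omega(s\wedge t)}\Qop_1^*f_1\,\Qop_1^*f_2\,\dA
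   =\ip{f_1,\Gop_{s\wedge t}f_2},
\end{equation}
that is, $\Qop_s\Qop_t^*=\Gop_{s\wedge t}$, where $s\wedge t:=\min(s,t)$.

\begin{cor}[Hadamard's formula]
For $0<s<t\le1$ and distinct $z,w\in\Omega(s)$,
\[
   G_t(z,w)-G_s(z,w)=\int_{\Omega(t)\sm\Omega(s)}
   P_{\tau(\zeta)}(z,\zeta)P_{\tau(\zeta)}(w,\zeta)\,\dA(\zeta).
\]
\end{cor}

\begin{proof}
Take $f_1,f_2\in C_0^\infty(\Omega(s))$ of integral one, radially symmetric
about $z$ and $w$ respectively, and supported in small discs. By
\eqref{eq:pol},
\[
   \ip{f_1,(\Gop_t-\Gop_s)f_2}
   =\int_{\Omega(t)\sm\Omega(s)}\Qop_1^*f_1\,\Qop_1^*f_2\,\dA.
\]
In $\Omega(s)$, the kernel $G_t-G_s$ is harmonic in each variable, and
$P_{\tau(\zeta)}(\cdot,\zeta)$ is harmonic when $\tau(\zeta)\ge s$. The mean
value property turns this identity into the asserted one.
\end{proof}

If the boundaries move smoothly with normal velocity $\varrho$, then
$\dA=\varrho\,\dl\,\diff\tau$ and the formula takes its familiar shape.

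\begin{cor}
The operator $\Qop_t$ is an isometric isomorphism of $L^2(\Omega(t))$ onto
$H_0^1(\Omega(t))$.
\end{cor}

\begin{proof}
We adapt the injectivity argument of \cite[Proposition~3.2]{HN}. We may take
$t=1$, and have to show that the isometry $\Qop_1^*$ has dense range. For
$f\in C_0^\infty(\Omega)$, the distribution
$f_s:=-\Delta\Gop_sf\in H^{-1}(\Omega)$ agrees with $f$ in $\Omega(s)$, and has
the same norm in $H^{-1}(\Omega)$ as in $H^{-1}(\Omega(s))$. By
\eqref{eq:energy}, this forces $\Qop_1^*f_s=\Qop_s^*f_s=\Qop_s^*f$. So if
$\psi\in L^2(\Omega)$ is orthogonal to the range, then
$\int_{\{\tau<s\}}\psi\,\Qop_1^*f\,\dA=0$ for all $s$.

Disintegrate area along $\tau$ as $\dA=\diff\mu_s\,\diff m(s)$, where $\mu_s$
is a probability measure on $\partial\Omega(s)$. For $m$-almost every $s$, we
get $\psi\in L^1(\mu_s)$ and $\int\psi\,\Pop_s^*f\,\diff\mu_s=0$ for all $f$ in
a countable, uniformly dense subset of $C_0^\infty(\Omega)$. Thus the Poisson
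integral of $\psi\,\diff\mu_s$ vanishes in $\Omega(s)$. A finite boundary
measure is determined by its Poisson integral, so $\psi=0$ almost everywhere.
\end{proof}

\end{document}
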